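\documentclass[a4paper]{iopart}
\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{Complete sets of local and multilocal observables in gravity}
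\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
General relativity has diffeomorphism invariant local observables, once their
compact support is allowed to depend on the metric. They are known to exist on
a set of metrics with non-empty interior, and to separate pairs of metrics
whose curvature scalars have different ranges. We prove two completeness
theorems. First, on a set of Lorentzian metrics that is open and dense in the
Whitney strong topology, countably many local observables determine the metric
up to diffeomorphism. Second, one non-vanishing local observable gives rise to
countably many smooth, compactly supported multilocal observables that
determine the metric up to diffeomorphism. The second theorem applies to
globally hyperbolic metrics whose timelike geodesics can end only at curvature
singularities, and it needs no genericity assumption. It yields a complete set
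of observables on a full neighborhood of Minkowski space in the vacuum phase
space, and on all globally asymptotically de~Sitter vacuum spacetimes on
$\R\times S^3$. We also show that local observables cannot replace multilocal
ones in this theorem, and that covariant, compactly supported integrands cannot
separate all gauge orbits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note asks whether general relativity (GR) has enough observables of
compact support. We call a family of gauge invariant functionals
\emph{complete} on a set of metrics if any two metrics from that set on which
all the functionals agree are related by a diffeomorphism.

The simplest candidates are the integrals
\begin{equation}\label{eq:loc}
	A[G] = \int_M L[G]\, \vol_G ,
\end{equation}
where $L[G]$ is a scalar built from the metric $G$ and its curvature.
Khavkine~\cite{kh} proposed to regard $A$ as a local observable near any metric
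for which the integrand has compact support. It then has the two features that
make a smeared field useful: it converges, and it has well-defined Poisson
brackets. He showed that such observables exist on a non-empty open set of
metrics~\cite[Thm.4.2]{kh}. He also showed that, under a properness condition,
they separate two metrics whose curvature scalars have different
ranges~\cite[Thm.4.3]{kh}. These results do not say whether the admissible
metrics are dense, what happens when the ranges coincide, or whether any open
set of solutions of the Einstein equations has a complete set of observables.
He posed the problem of whether finer differential invariants lead to local or
multilocal observables that separate all gauge orbits.

The main later development is negative. Panagiotopoulos, Sparling and
Christodoulou~\cite{psc} proved that no countable family of Borel observables
is complete on the vacuum solutions on $\R^4$. They asked which smaller
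classes, such as the asymptotically flat one, escape this conclusion.

We obtain positive results of two kinds. After fixing notation in
Section~\ref{sec:setup}, we show in Section~\ref{sec:local} that the
observables~\eqref{eq:loc} are complete on an \emph{open and dense} set of
metrics, where they also detect every perturbation that is not pure gauge
(Theorems~\ref{thm:dense} and~\ref{thm:locsep}). In Section~\ref{sec:multi} we
drop genericity. We consider globally hyperbolic metrics whose timelike
geodesics can end only at curvature singularities. If a \emph{single}
integrand $L[G]$ has non-empty compact support, then countably many multilocal
observables, with smooth and compactly supported integrands, determine the
whole spacetime (Theorem~\ref{thm:main}). The spacetime may have symmetries,
flat regions and any topology.

In Section~\ref{sec:vacuum} we deduce that there is a complete set of such
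observables on \emph{all} small asymptotically flat vacuum solutions, and on
\emph{all} globally asymptotically de~Sitter vacuum solutions on
$\R\times S^3$ (Theorem~\ref{thm:vacuum}). We know of no earlier complete set
of compactly supported observables on either space. The same section gives two
obstructions, which show that the problem of~\cite{kh} has a negative answer
for covariant, compactly supported integrands if no restriction is placed on
the metrics. Poisson brackets are treated in Section~\ref{sec:pois}, and
limitations in Section~\ref{sec:discuss}.

Several of our tools have a long history. Labeling points by curvature scalars
is due to Bergmann and Komar~\cite{bk}. Integrals like~\eqref{eq:loc} were
studied in~\cite{dewitt,gmh,marolf}, and observables attached to dynamical
reference frames in~\cite{ghk}. Exploring a manifold along broken geodesics
goes back to Ambrose and Hicks~\cite{ambrose,hicks}. Barrett~\cite{barrett}
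proposed to recover spacetime from the knowledge of which paths close, and this
is the idea behind the last step in the proof of Theorem~\ref{thm:main}. The
passage from integrals to pointwise data imitates Gromov's reconstruction
theorem~\cite{gromov}. Its Lorentzian versions, by Braun~\cite{braun} and by
Braun and S\"amann~\cite{bs}, are the closest positive results to ours. They
use the chronological relation or the time separation, which are not smooth,
together with a measure of finite total mass, whereas the spacetimes of
Theorem~\ref{thm:vacuum} have infinite volume. Complete observables for finite
discrete geometries are constructed in~\cite{broukal}.

\section{Generalized local and multilocal observables}\label{sec:setup}

Let $M$ be a connected smooth manifold of dimension $n\ge 2$. Let $\cC$ be the
space of smooth Lorentzian metrics on $M$, and $J^k$ the bundle of their
$k$-jets. We use two topologies on $\cC$~\cite{hirsch}. The \emph{weak}
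topology is that of $C^\infty$ convergence on compact sets, and is metrizable.
The \emph{strong} topology has as a basis the sets
\begin{equation}\label{eq:basic}
	\{ G\in\cC \mid j^kG(M)\subset U \} , \qquad
	k\ge 0, \quad U\subset J^k \text{ open}.
\end{equation}
Topological terms refer to the strong topology unless we say otherwise.

A \emph{curvature scalar} is a smooth, diffeomorphism invariant function $L$ on
some $J^k$. We write
\begin{equation}
	L[G] = L\circ j^kG , \qquad K_L[G] = (j^kG)^{-1}(\supp L) \subset M .
\end{equation}
Following~\cite{kh}, the functional~\eqref{eq:loc} is a \emph{generalized local
observable at $G$} if $K_L[G]$ is compact. In that case, for any compact
neighborhood $K$ of $K_L[G]$, we have $K_L[G']\subset K$ for all $G'$ in a
neighborhood of $G$. Indeed, the requirement that $j^kG'$ avoid $\supp L$
outside the interior of $K$ has the form~\eqref{eq:basic}.

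By a \emph{multilocal observable} we mean an integral
\begin{equation}\label{eq:multi}
	A[G] = \int_{M^m} B_G(x_1,\ldots,x_m)\, \vol_G(x_1)\cdots\vol_G(x_m) ,
\end{equation}
where $B_G$ is smooth and compactly supported, and is covariant in the sense
that $B_{\chi^*G} = B_G\circ(\chi\times\cdots\times\chi)$ for every
diffeomorphism $\chi$. Covariance makes $A$ gauge invariant. The smearing $B_G$
may depend on the metric between the points $x_i$, as suggested
in~\cite[Sec.6]{kh}. For our observables, this dependence will be confined to
a compact set.

\section{Local observables on an open dense set of metrics}\label{sec:local}

Let $S[G]$ be the scalar curvature and $\Box_G$ the wave operator. Define
\begin{equation}
\begin{gathered}
	S_j[G] = \Box_G^{\,j} S[G] , \qquad T_{ij}[G] = G^{-1}(\d S_i,\d S_j) , \\
	s_l = (S_0,\ldots,S_l) , \qquad I_l = (S_i,T_{ij})_{0\le i,j\le l} .
\end{gathered}
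\end{equation}
For each smooth, compactly supported function $f$ on the target of $I_l$, put
\begin{equation}\label{eq:Alf}
	A_{l,f}[G] = \int_M f(I_l[G])\, \vol_G .
\end{equation}
Let $\cD_l$ be the set of metrics for which $I_l[G]$ is proper. All the
$A_{l,f}$ are generalized local observables at every point of $\cD_l$. Let
$\cO_l\subset\cD_l$ be the set of metrics for which
$s_l[G]\colon M\to\R^{l+1}$ is a proper embedding. Proper maps and proper
embeddings form open sets in the strong topology~\cite[Sec.2.1]{hirsch}. Hence
$\cD_l$ and $\cO_l$ are open. They are also diffeomorphism invariant, and
$\cO_l\subset\cO_{l+1}$.

\begin{thm}\label{thm:dense}
The open invariant set $\cO=\bigcup_l\cO_l$ is dense in $\cC$. In fact, every
neighborhood of a metric $G$ contains an element of $\cO$ conformal to $G$.
\end{thm}
\begin{proof}
The standard formulas for the conformal change of $S$ and $\Box$ give, by
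induction on $j$,
\begin{equation}\label{eq:conf}
	S_j[e^{2u}G] = e^{-2(j+1)u}\left( -2(n-1)\,\Box_G^{\,j+1}u + Q_j(u) \right).
\end{equation}
Here $Q_j$ is a polynomial, with smooth coefficients, in the derivatives of $u$
of orders $1,\ldots,2j+1$. Each of its monomials contains at most $2j+2$
derivatives in total. Let $\cU$ be a neighborhood of $G$ of the
form~\eqref{eq:basic}.

First, we make $s_l$ proper, using rapid oscillations of the kind introduced by
Nash~\cite{nash}. Choose a locally finite cover of $M$ by relatively compact
open sets $V_\alpha$, each carrying a function $t_\alpha$ with timelike
gradient. We can arrange that the cover splits into $n+1$ classes, each made of
pairwise disjoint sets. For instance, take the open stars in the barycentric
subdivision of a fine triangulation, and group them by the dimension of the
original simplex. Choose compact sets $C_\alpha\subset V_\alpha$ that still
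cover $M$. Let $C^c$, for $c=0,\ldots,n$, be the union of the $C_\alpha$ in
class $c$; it is closed. Fix a proper continuous function
$p\colon M\to[1,\infty)$. We construct successively metrics $G_c\in\cU$,
conformal to $G$, and integers $j_c$ such that $G_c$ satisfies
\begin{equation}\label{eq:large}
	S_{j_b}^2 + S_{j_b+1}^2 > p \quad\text{on } C^b
\end{equation}
for all $b\le c$.

Start from $G_{-1}=G$, and suppose that $G_{c-1}$ is given. Membership in
$\cU$, together with~\eqref{eq:large} for $b<c$, is a single condition of the
form~\eqref{eq:basic}, of some order $r$. Choose $j=j_c$ so that $m=2j+2$
satisfies $m>r$ and $m\ge4$. The function $q(\tau)=\sin\tau+\cos2\tau$ has no
zero in common with $q''$. Let $q_m$ be a trigonometric polynomial whose $m$-th
derivative is $q$. For $\alpha$ in class $c$, put
\begin{equation}
	u = \omega^{1/2-m}\, \psi_\alpha\, q_m(\omega t_\alpha) ,
\end{equation}
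where $\psi_\alpha\in C_c^\infty(V_\alpha)$ equals $1$ near $C_\alpha$. As
$\omega\to\infty$, the derivatives of $u$ of order $a$ are
$O(\omega^{a+1/2-m})$. Hence $u\to0$ in $C^{m-1}$, and $Q_j(u)$ stays bounded.
Since $2m>m+2$, a monomial of $Q_{j+1}(u)$ has at most one factor of order $m$
or more. So $Q_{j+1}(u)=O(\omega^{3/2})$. Write
$\nu=G_{c-1}^{-1}(\d t_\alpha,\d t_\alpha)$, which does not vanish. Uniformly
on $C_\alpha$, Equation~\eqref{eq:conf} gives
\begin{equation}
\begin{aligned}
	\omega^{-1/2}\, S_j[e^{2u}G_{c-1}]
		&= -2(n-1)\,\nu^{j+1} q(\omega t_\alpha) + o(1) , \\
	\omega^{-5/2}\, S_{j+1}[e^{2u}G_{c-1}]
		&= -2(n-1)\,\nu^{j+2} q''(\omega t_\alpha) + o(1) .
\end{aligned}
\end{equation}
For large $\omega$, the metric $e^{2u}G_{c-1}$ therefore keeps the condition of
order $r$ and satisfies $S_j^2+S_{j+1}^2>p$ on $C_\alpha$. The sets $V_\alpha$
of class $c$ are disjoint and locally finite, and all our conditions are
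pointwise. So we can make this change on all of them at once, choosing $\omega$
separately for each. This defines $G_c$.

Now take $l\ge2n$ larger than every $j_c$. The functions $u$ for which
$e^{2u}G_n\in\cU$ and $|s_l[e^{2u}G_n]|^2>p$ everywhere form a strong
neighborhood of $0$ in $C^\infty(M)$. For all of them, $s_l$ is proper.

Second, we make $s_l$ an injective immersion. The operator
$u\mapsto s_l[e^{2u}G_n]$ induces a bundle map
\begin{equation}
	J^{2l+3}(M,\R)\to J^1(M,\R^{l+1}) .
\end{equation}
List its components as $S_0,\d S_0,S_1,\d S_1,\ldots$. They have the increasing
orders $2,3,4,5,\ldots$ in $u$. By~\eqref{eq:conf}, each is affine in its
highest derivatives of $u$. Its linear part is a non-zero multiple of the
symbol of $\Box^{j+1}$ or of $\d\,\Box^{j+1}$, and both symbols are
surjective. The bundle map is thus block triangular with surjective diagonal
blocks, so it is a submersion. It follows that the jets of $u$ at which $s_l$
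fails to be an immersion form a finite union of submanifolds of codimension at
least $l+2-n>n$. Likewise, the pairs of jets at distinct points with equal
values of $s_l$ form a submanifold of codimension $l+1>2n$. By the jet and
multijet transversality theorems~\cite[Thms.II.4.9, II.4.13]{gg}, a dense set
of functions $u$ avoids both. Choose such a $u$ in the neighborhood above. Then
$s_l[e^{2u}G_n]$ is a proper injective immersion, hence a proper embedding.
\end{proof}

Any two metrics in $\cO$ lie in a common $\cO_l$. The next result therefore
shows that the observables~\eqref{eq:Alf} are complete on $\cO$. A dot denotes
linearization at $G$.

\begin{thm}\label{thm:locsep}
Let $G\in\cO_l$.
(a) If $G'\in\cD_l$ and $A_{l,f}[G']=A_{l,f}[G]$ for all $f$, then
$G'=\chi^*G$ for a diffeomorphism $\chi$.
(b) If a symmetric $2$-tensor $H$ satisfies $\dot A_{l,f}[H]=0$ for all $f$,
then $H=\Lie_vG$ for a vector field $v$.
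In both statements, a fixed countable set of functions $f$ suffices.
\end{thm}
\begin{proof}
There is a countable set of test functions such that every test function is a
$C^1$ limit of its members, with supports in a fixed compact set. Both
$A_{l,f}$ and $\dot A_{l,f}$ are continuous under such limits. This gives the
last claim.

(a) The hypothesis says that the Radon measures $I_l[G]_*\vol_G$ and
$I_l[G']_*\vol_{G'}$ coincide. By properness, their supports are the images of
$I_l[G]$ and $I_l[G']$, so these images coincide. Since $I_l[G]$ is an
embedding, there is a smooth surjection $\chi\colon M\to M$ with
$I_l[G']=I_l[G]\circ\chi$. Comparing first the components $S_i$ and then the
components $T_{ij}$, we find
\begin{equation}
	G'^{-1}(\chi^*\d S_i[G],\chi^*\d S_j[G])
	= G^{-1}(\d S_i[G],\d S_j[G])\circ\chi .
\end{equation}
The forms $\d S_i[G]$ span every cotangent space. Hence $\d\chi$ maps $G'^{-1}$
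to $G^{-1}$, and $\chi$ is a local isometry. Equality of the two measures also
gives $\chi_*\vol_{G'}=\vol_G$. If a point had two preimages, then a small
neighborhood of it would have a preimage of at least twice its volume. So
$\chi$ is injective.

(b) Write $I=I_l[G]$. The hypothesis reads
\begin{equation}
	\int_M \left( \d f(\dot I) + \tfrac12 f(I)\,\mathrm{tr}_G H \right)\vol_G = 0 .
\end{equation}
Take $f=\varphi h$, where $h$ vanishes on the closed submanifold $I(M)$ and
$\varphi$ is an arbitrary test function. We get $\d h(\dot I)=0$. Thus $\dot I$
is tangent to $I(M)$, and $\dot I=\d I(v)$ for a vector field $v$. Along
$H'=H-\Lie_vG$, the variations of all the $S_i$ and $T_{ij}$ vanish. Therefore
$0=\dot T_{ij}=-H'(\nabla S_i,\nabla S_j)$ for all $i,j$, and $H'=0$.
\end{proof}

\section{Multilocal observables and separation of gauge orbits}\label{sec:multi}

The argument above needs curvature scalars that label every point. A metric
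with a symmetry or with a flat region has no such labels. We now assume only
that one scalar singles out a compact part of spacetime, and we reach the rest
along timelike geodesics.

Let $\pi\colon P\to M$, or $P_G$ if the metric needs to be shown, be the bundle
of all orthonormal frames $e=(e_0,\ldots,e_{n-1})$, with $e_0$ timelike. We
impose no orientation conditions, so the structure group is $O(1,n-1)$. The
solder and connection forms identify every tangent space of $P$ with the same
vector space. Fixing an inner product on that space gives $P$ a Riemannian
metric~\cite{schmidt} and a measure $\d e$. Let $\Phi_te$ be the parallel
transport of $e$, for proper time $t$, along the geodesic with initial velocity
$e_0$. Fix $k\ge2$. Let $\sR(e)$ be the list of components, in the frame $e$,
of the Riemann tensor and its covariant derivatives up to order $k-2$.

We call $G$ \emph{tame} if it is globally hyperbolic and $\sR(\Phi_te)$ is
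unbounded toward every finite end of the interval on which $\Phi_te$ is
defined. In other words, a timelike geodesic can end only at a parallel
propagated curvature singularity. A similar condition, with scalar
singularities, is used in~\cite{loy}. Timelike geodesically complete, globally
hyperbolic metrics are tame. So are the globally hyperbolic metrics in $\cO_l$,
with $k=2l+2$, because their timelike geodesics leave every compact set. For a
curvature scalar $L$ on $J^k$, define
\begin{equation}
	\cT_L = \{ G\in\cC \mid G \text{ is tame and } K_L[G] \text{ is compact} \}.
\end{equation}

A \emph{word} of length $\ell$ is an element
$w=(g_1,t_1,\ldots,g_\ell,t_\ell)$ of $\cW_\ell=(O(1,n-1)\times\R)^\ell$. It
prescribes a broken timelike geodesic, starting from any frame $e$:
\begin{equation}
	e^{(0)}=e, \qquad e^{(i)}=\Phi_{t_i}(e^{(i-1)}g_i), \qquad
	e\cdot w = e^{(\ell)} .
\end{equation}
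We say that $w$ is \emph{defined at $e$} if all these legs exist. This is an
open condition on $(e,w)$. Words can be concatenated and reversed. Fix a
Riemannian metric on $\cW_\ell$, with measure $\d w$, and let $D$ be the
differential of the map $w\mapsto e\cdot w$. Where $w$ is defined at $e$, we
have two smooth functions,
\begin{equation}
	\Delta(e,w)=\det(DD^*) , \qquad
	\cE(e,w)=\sum_{i=1}^\ell\int_0^1
		\Big| \frac{\d}{\d s}\,\sR\big(\Phi_{st_i}(e^{(i-1)}g_i)\big) \Big|^2 \d s .
\end{equation}
The first is positive exactly where $w\mapsto e\cdot w$ is a submersion. The
second, which we call the \emph{energy}, detects the approach to a singularity.

\begin{lem}\label{lem:word}
There is a word $z$ such that $e\cdot z=e$ and $\Delta(e,z)>0$ for every frame
of every metric. Consequently, $\Delta(e,wz)>0$ whenever $w$ is defined at $e$,
and any two frames are related by a word.
\end{lem}
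\begin{proof}
Take $z\in\cW_{n+1}$ with all $t_i=0$ and $g_1\cdots g_{n+1}=1$. Choose
$g_1,\ldots,g_n$ so that the partial products $g_1\cdots g_i$, for $i\le n$,
send the standard unit timelike vector to a basis of $\R^n$. Varying
$t_1,\ldots,t_n$ then produces all horizontal directions at $e$. Varying
$g_{n+1}$ produces all vertical ones. It follows that the classes of frames
related by words are open. They are unions of fibers and $M$ is connected, so
there is only one class.
\end{proof}

Two sources of non-compactness must be controlled: the Lorentz group, and
incomplete geodesics. Global hyperbolicity deals with the first and the energy
with the second. For $K\subset M$ compact and $t>0$, put
\begin{equation}
	Y_t(G,K)=\{ e\in P_G \mid \Phi_te \text{ is defined, } \pi e\in K,\
		\pi\Phi_te\in K \} .
\end{equation}
When the metric varies, we regard each $P_G$ as a subset of the bundle of all
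linear frames.

\begin{lem}\label{lem:cpt}
Let $G_i\to G$ weakly.
(a) Suppose that every $G_i$-causal vector is causal for one globally
hyperbolic metric $\hat G$. Then every sequence $e_i\in Y_t(G_i,K)$ has a
subsequence converging to a point of $Y_t(G,K)$.
(b) Suppose that $G$ is tame, that $e_i\in P_{G_i}$ converge to $e\in P_G$, and
that $w_i\to w$. If $w_i$ is defined at $e_i$ for $G_i$, with energy bounded
uniformly in $i$, then $w$ is defined at $e$ for $G$.
\end{lem}
\begin{proof}
(a) Let $u_i$ be the timelike vector of the frame $e_i$, and $|\cdot|$ an
auxiliary Riemannian norm. After passing to a subsequence, $v_i=u_i/|u_i|$
converges to a non-zero $G$-causal vector $v$. The $G_i$-geodesic $c_i$ with
initial velocity $v_i$ is defined on $[0,t|u_i|]$. On this interval it is a
$\hat G$-causal curve with both ends in $K$. So it stays in the set
$\hat K=\hat J^+(K)\cap\hat J^-(K)$, which is compact.

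The maximal $G$-geodesic $c$ with initial velocity $v$ is also $\hat G$-causal,
because the causal cones of $\hat G$ are closed. It is inextendible, so it
cannot remain in a compact set~\cite[Ch.14]{oneill}. Thus
$c(b)\notin\hat K$ for some $b>0$. For large $i$, the point $c_i(b)$ is then
defined and lies outside $\hat K$. This forces $t|u_i|<b$. Hence the $u_i$ are
bounded. So are the frames $e_i$, which are orthonormal for the Riemannian
metrics $G_i+2u_i^\flat\otimes u_i^\flat$. Let $e$ be a limit of a subsequence.
Then $t|e_0|\le b$, so $\Phi_te$ is defined, and $e\in Y_t(G,K)$ by continuity.

(b) Suppose not, and consider the first leg of $w$ that does not exist. It is
defined for $s$ in a maximal interval $[0,b)$ with $b\le1$. By tameness, $\sR$
is unbounded along it. By the Cauchy--Schwarz inequality, the energy integral
over $[0,b']$ then tends to infinity as $b'\to b$. Choose $b'<b$ for which it
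exceeds the assumed bound. Solutions of ordinary differential equations on a
compact interval depend continuously on the data. So the energy of $w_i$
exceeds the bound for large $i$, a contradiction.
\end{proof}

We can now define the observables. For $t>0$, put
\begin{equation}
	\lambda_t(e) = L[G](\pi e)^2\; L[G](\pi\Phi_te)^2 .
\end{equation}
For a test function $f\in C_c^\infty(\cW_\ell\times(0,\infty)\times\R)$, put
\begin{equation}
	f_G(e,w)=f\big(w,\Delta(e,w),\cE(e,w)\big) .
\end{equation}
Both functions are set to zero where the geodesics involved do not exist.
Define a kernel $\kappa_f$ on $P\times P$ by requiring that
\begin{equation}\label{eq:kernel}
	\int_P \kappa_f(e,e')\,h(e')\,\d e' = \int_{\cW_\ell} f_G(e,w)\,h(e\cdot w)\,\d w
\end{equation}
for all $h\in C^\infty(P)$. By the coarea formula, $\kappa_f(e,e')$ is the
integral of $f_G\,\Delta^{-1/2}$ over the words with $e\cdot w=e'$. For two test
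functions, possibly on words of different lengths, let
\begin{equation}
	\theta_{f,f'}(e)=\int_P \kappa_f(e,e')\,\kappa_{f'}(e,e')\,\d e' .
\end{equation}
This is a smoothed count of the pairs of broken geodesics that leave the frame
$e$ and arrive at a common frame. Our observables are
\begin{equation}\label{eq:A}
	A[G]=\int_P \lambda_t(e)\,\theta_{f_1,f_1'}(e)\cdots\theta_{f_m,f_m'}(e)\,\d e ,
	\qquad m\ge0 .
\end{equation}
Every ingredient is covariant, so $A$ is gauge invariant. Writing out each
$\theta$ and integrating over the fibers of $P^{m+1}\to M^{m+1}$ puts $A$ in
the form~\eqref{eq:multi}, with $m+1$ points.

To justify these formulas, call a set $\cB\subset\cC$ \emph{tight} if there are
a globally hyperbolic metric $\hat G$ and a compact set $K$ with the following
property. For each $G'\in\cB$, every $G'$-causal vector is $\hat G$-causal, and
$K_L[G']\subset K$. Every globally hyperbolic metric admits a globally
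hyperbolic metric with strictly wider light cones~\cite{bnm}. Together with the
remark in Section~\ref{sec:setup}, this shows that every $G\in\cT_L$ has a
tight neighborhood in the strong topology.

\begin{prop}\label{prp:reg}
Let $G\in\cT_L$, let $\cB$ be a tight set containing $G$, and let $A$ be given
by~\eqref{eq:A}. There are a weak neighborhood $\cU$ of $G$ in $\cB$ and a
compact set $C\subset M$ such that, for $G'\in\cU$, the integrand of $A[G']$ on
$P^{m+1}$ is smooth and compactly supported, and $A[G']$ depends only on
$G'|_C$. Moreover, $A$ is weakly continuous on $\cU$ and smooth along smooth
families of metrics in $\cU$. In particular, all this holds on a strong
neighborhood of $G$ in $\cC$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cpt}(a), applied to a constant sequence of metrics,
$Y_t(G,K)$ is compact. Choose a compact neighborhood $Y'$ of it in $P_G$ on
which $\Phi_t$ is defined. For each test function $f$ occurring in $A$, let
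$Z_f(G)$ be the set of $(e,w)\in Y'\times\cW_\ell$ such that $w$ is defined at
$e$ and $(w,\Delta,\cE)\in\supp f$. It is compact by Lemma~\ref{lem:cpt}(b).
Choose a compact neighborhood $Z'_f$ of it in $Y'\times\cW_\ell$, on which $w$
is still defined at $e$. Let $C$ be a compact neighborhood of $K$ and of all
the geodesic segments prescribed by $Y'$ and the $Z'_f$.

For $G'$ weakly close to $G$, identify $P_G$ with $P_{G'}$ over $C$ by
\begin{equation}\label{eq:ident}
	e\mapsto (G^{-1}G')^{-1/2}\,e .
\end{equation}
The segments prescribed by $Y'$ and the $Z'_f$ then exist for $G'$ and stay in
$C$. If $G'\in\cB$ is weakly close enough to $G$, then $Y_t(G',K)$ lies in the
interior of $Y'$, and $Z_f(G')$ in the relative interior of $Z'_f$. Otherwise a
sequence $G_i\to G$ would contradict Lemma~\ref{lem:cpt}.

For such $G'$, the function $\lambda_t$ is smooth and supported in $Y'$, and
$f_{G'}$ is smooth on $Y'\times\cW_\ell$ and supported in $Z'_f$. They depend
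only on $G'|_C$. The dependence is continuous, and smooth in parameters, by the
theory of ordinary differential equations. On the support of $f_{G'}$ we have
$\Delta>0$, so $(e,w)\mapsto(e,e\cdot w)$ is a submersion there. Pushing
forward a smooth, compactly supported density by a submersion preserves
smoothness, compactness of support and the dependence on parameters. This gives
the required properties of $\kappa_f$, and hence of $A$.
\end{proof}

Choose a countable set $\cF$ of non-negative test functions with the following
property. For every $\ell$ and every point of
$\cW_\ell\times(0,\infty)\times\R$, some members of $\cF$ are positive at that
point and are supported arbitrarily close to it. Let $\cA_L$ be the countable
family of observables~\eqref{eq:A} with $t\in\{1,\frac12,\frac13,\ldots\}$ and
with all test functions taken from $\cF$. Apart from the choice of $\cF$, it
depends only on $n$, $k$ and $L$. Each of its members is defined on a
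neighborhood of all of $\cT_L$.

\begin{thm}\label{thm:main}
Let $G_1,G_2\in\cT_L$, and suppose that $L[G_1]$ is not identically zero. Then
$A[G_1]=A[G_2]$ for all $A\in\cA_L$ if and only if $G_1=\chi^*G_2$ for a
diffeomorphism $\chi$.
\end{thm}
\begin{proof}
One direction is gauge invariance. For the other, write $P_a$ for the frame
bundle of $G_a$.

First, we find two frames that the functions $\theta$ cannot tell apart. Since
$L[G_1]\ne0$ on an open set, we can fix $t$ of the allowed form for which
$\lambda_t$ does not vanish identically on $P_1$. The countably many functions
$\theta_{f,f'}$, with $f,f'\in\cF$, define continuous maps
\begin{equation}
	\Theta_a\colon P_a\supset\supp\lambda_t\to\R^{\mathbb{N}} , \qquad a=1,2 .
\end{equation}
Their domains are compact, so the finite measures
$\mu_a=(\Theta_a)_*(\lambda_t\,\d e)$ live on a common compact set. The numbers
$A[G_a]$ are the moments of $\mu_a$. By the Stone--Weierstrass theorem,
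$\mu_1=\mu_2$. The support of $\mu_a$ is the image of $\Theta_a$, and it is
non-empty for $a=1$. Hence there are frames $e^1\in P_1$ and $e^2\in P_2$, in
the supports of $\lambda_t$, with
\begin{equation}\label{eq:same}
	\theta_{f,f'}(e^1)=\theta_{f,f'}(e^2) \quad\text{for all } f,f'\in\cF .
\end{equation}

Second, we claim that, for any two words $w$ and $w'$,
\begin{equation}\label{eq:close}
	e^1\cdot w=e^1\cdot w' \iff e^2\cdot w=e^2\cdot w' ,
\end{equation}
where each equation includes the statement that both words are defined. The
kernels are continuous and non-negative. So $\theta_{f,f'}(e)>0$ exactly when
there are words $v,v'$ with $e\cdot v=e\cdot v'$, $f_G(e,v)>0$ and
$f'_G(e,v')>0$.

Suppose that the left side of~\eqref{eq:close} holds. Appending the word $z$ of
Lemma~\ref{lem:word} changes neither side, so we may assume that
$\Delta(e^1,w)$ and $\Delta(e^1,w')$ are positive. Choose $f_i\in\cF$ positive
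at the point $(w,\Delta(e^1,w),\cE(e^1,w))$, with supports shrinking to it.
Choose $f_i'$ in the same way for $w'$. Then $\theta_{f_i,f_i'}$ is positive at
$e^1$, and by~\eqref{eq:same} also at $e^2$. We obtain words $w_i\to w$ and
$w_i'\to w'$, defined at $e^2$ with bounded energies, such that
$e^2\cdot w_i=e^2\cdot w_i'$. By Lemma~\ref{lem:cpt}(b), both $w$ and $w'$ are
defined at $e^2$. By continuity, $e^2\cdot w=e^2\cdot w'$. The converse follows
by exchanging the two metrics.

Third, we construct the isometry. Taking $w'=w$ in~\eqref{eq:close} shows that
the same words are defined at $e^1$ and at $e^2$. By~\eqref{eq:close} and
Lemma~\ref{lem:word}, the formula
\begin{equation}
	\Psi(e^1\cdot w)=e^2\cdot w
\end{equation}
defines a bijection $\Psi\colon P_1\to P_2$. The map $v\mapsto e^1\cdot v$ is a
submersion at $v=wz$, and its composition with $\Psi$ is smooth. So $\Psi$ is
smooth near $e^1\cdot w$. The same applies to $\Psi^{-1}$. Appending words of
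length one shows that $\Psi$ commutes with $O(1,n-1)$ and with $\Phi_s$. It
therefore covers a diffeomorphism $\chi$ of $M$, and
$\chi(\pi\Phi_se)=\pi\Phi_s\Psi(e)$. Differentiating at $s=0$, we see that
$\d\chi$ maps unit timelike vectors of $G_1$ to unit timelike vectors of $G_2$.
The quadratic forms $\chi^*G_2$ and $G_1$ thus agree on an open cone in each
tangent space. Hence they are equal.
\end{proof}

The hypotheses on $L$ say precisely that $\int_M L^2\,\vol$ is a generalized
local observable at both metrics and is non-zero at one of them. So, among tame
metrics, a single non-trivial local observable gives rise to a complete set of
multilocal ones.

\section{Observables on the phase space of vacuum gravity}\label{sec:vacuum}

We now take $n=4$ and apply Theorem~\ref{thm:main} to two sets of solutions.

The first is a neighborhood $\cP_0$ of the Minkowski metric $\eta$ on $\R^4$.
Fix $\beta\in(0,1)$. Consider smooth vacuum initial data $(g_0,k_0)$ on $\R^3$
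with $g_0=(1+\zeta(r)\mu/r)\delta+h$. Here $\zeta$ is a fixed cutoff, equal to
$0$ for $r\le\frac12$ and to $1$ for $r\ge\frac34$, and $\mu$ is twice the ADM
mass. Assume that $h=o(r^{-1-\alpha})$ and $k_0=o(r^{-2-\alpha})$ for some
$\alpha>0$, and that
\begin{equation}\label{eq:small}
	\mu+\sum_{|I|\le6}\Big(
		\|(1+r)^{\frac12+\beta+|I|}\nabla\nabla^Ih\|_{L^2}
		+\|(1+r)^{\frac12+\beta+|I|}\nabla^Ik_0\|_{L^2}\Big)\le\varepsilon .
\end{equation}
For small $\varepsilon$, the theorem of Lindblad and
Rodnianski~\cite[Thm.1.1]{lr}, applied in both time directions, gives a
causally geodesically complete solution $G$ in global wave coordinates. Their
decay estimates imply
\begin{equation}\label{eq:decay}
	|G-\eta|+|\partial G|+|\partial^2G| \le C\varepsilon\,(1+|t|+r)^{-1/2} .
\end{equation}
We fix such an $\varepsilon$ and let $\cP_0$ be the set of these solutions. The
stability of Minkowski space was first proved in~\cite{ck}.

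The second set, $\cP_\Lambda$, consists of the solutions of
$\mathrm{Ric}=\Lambda G$, with fixed $\Lambda>0$, on $M=(-1,1)\times S^3$ that
are globally asymptotically de~Sitter. By this we mean that $\Omega^2G$ extends
to a smooth Lorentzian metric on $\bar M=[-1,1]\times S^3$, for which all the
slices $\{t\}\times S^3$ are spacelike. Here $\Omega$ is a smooth function on
$\bar M$, positive on $M$ and vanishing simply on the boundary. Such solutions
are globally hyperbolic and causally geodesically complete~\cite{anderson}. By
Friedrich's theorem~\cite{friedrich}, they include the developments of all
smooth initial data in a Sobolev neighborhood of the de~Sitter data. We impose
no smallness condition on $\cP_\Lambda$.

\begin{thm}\label{thm:vacuum}
On each of $\cP_0$ and $\cP_\Lambda$ there is a countable family of
observables~\eqref{eq:A} that is complete. Every member of the family is
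defined on the whole set, with a smooth and compactly supported integrand. The
observables are weakly continuous on $\cP_0$ and smooth along smooth families
in it. On $\cP_\Lambda$, they are smooth along smooth families of conformal
completions.
\end{thm}
\begin{proof}
All the metrics in question are tame. In each case we find a curvature scalar
$\sigma$ with two properties: $\sigma[G]$ tends to zero at infinity in $M$, and
$\sigma[G]\equiv0$ only for Minkowski space or de~Sitter space, respectively.
Given $\sigma$, choose for each integer $p\ge1$ a smooth function $\varphi_p$
on $\R$ whose zero set is $[-1/p,1/p]$. Put $L_p=\varphi_p(\sigma)$. By the
first property, all the metrics lie in every $\cT_{L_p}$. Suppose that two of
them agree on $\bigcup_p\cA_{L_p}$. If $\sigma$ is not identically zero for one
of them, Theorem~\ref{thm:main} applies for large $p$. Otherwise both are
isometric to the background, by the second property. The regularity claims
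follow from Proposition~\ref{prp:reg} once we check tightness.

For $\cP_0$, take $\sigma=R_{abcd}R^{abcd}$. By~\eqref{eq:decay}, it tends to
zero uniformly over $\cP_0$, and all the light cones lie inside those of
$-4\,\d t^2+|\d x|^2$. So $\cP_0$ is globally hyperbolic and tight for each
$L_p$. By the positive mass theorem and its rigidity
statement~\cite{sy,witten}, either $G$ is Minkowski space or $\mu>0$. The
bound~\eqref{eq:small} and the Sobolev inequality give
\begin{equation}
	\nabla h,\ k_0=O(r^{-2-\beta}) , \qquad
	\nabla^2h,\ \nabla k_0=O(r^{-3-\beta}) .
\end{equation}
By the Gauss and Codazzi equations, the electric part of the Weyl tensor at
$t=0$ is then $\frac{\mu}{2r^3}(\delta_{ij}-3x_ix_j/r^2)+o(r^{-3})$, and the
magnetic part is $o(r^{-3})$. Hence $\sigma=12\mu^2r^{-6}+o(r^{-6})$, which is
not identically zero if $\mu>0$.

For $\cP_\Lambda$, let $W$ be the Weyl tensor. We use the following facts about
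solutions of $\mathrm{Ric}=\Lambda G$. The real and imaginary parts
$b^1,\ldots,b^4$ of the quadratic and cubic invariants of $W$ all vanish
exactly where the Petrov type is III, N or O. On an open set of type III or N,
the repeated principal null direction is tangent to a shear-free geodesic
congruence, by the Goldberg--Sachs theorem~\cite{stephani}. Let $\rho$ be its
complex expansion. Finally, there are polynomial invariants $b^5$ and $b^6$,
quartic in $\nabla W$ and in $\nabla^2W$ respectively, with the following
property. In type III, $b^5\ne0$ wherever $\rho\ne0$~\cite{pravda}. In type N,
$b^6\ne0$ wherever $\rho\ne0$~\cite[Eq.4.15]{bp}. Take
$\sigma=\sum_{i=1}^6(b^i)^2$.

If $\hat e$ is a smooth orthonormal frame for $\Omega^2G$, then $\Omega\hat e$
is orthonormal for $G$. In this frame, the connection coefficients of $G$ are
smooth up to the boundary. The components of $W$, and hence of its covariant
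derivatives, are $\Omega^2$ times smooth functions on $\bar M$. So
$\sigma=O(\Omega^2)$. In a smooth family of completions this estimate is
locally uniform. The light cones also lie, locally uniformly, inside those of
$-C\,\d t^2+g_{S^3}$ for some constant $C$. Such a family is therefore locally
tight.

Suppose that $\sigma\equiv0$ but $W\not\equiv0$. The type is everywhere III, N
or O. If type III occurs, let $U$ be the set where it occurs and put $j=3$.
Otherwise let $U$ be the set where $W\ne0$ and put $j=4$. In both cases $U$ is
open and non-empty, and $\rho=0$ on $U$. Take a geodesic of the principal
congruence, extend it maximally, and use a parallel null tetrad along it whose
first vector is the tangent. While the geodesic stays in $U$, the
Newman--Penrose components $\Psi_0,\ldots,\Psi_{j-1}$ vanish. The Bianchi
identities~\cite[Ch.7]{stephani} reduce there to
\begin{equation}
	D\Psi_3=2\rho\Psi_3 \quad (j=3), \qquad D\Psi_4=\rho\Psi_4 \quad (j=4),
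\end{equation}
where $D$ is the affine derivative. So $\Psi_j$ is a non-zero constant. At a
first exit point from $U$ we would still have
$\Psi_0=\cdots=\Psi_{j-1}=0\ne\Psi_j$, and such a point lies in $U$. Hence the
geodesic never leaves $U$, and $\Psi_j$ is constant all the way to the
conformal boundary. This contradicts the peeling
theorem~\cite[Secs.9.6, 9.7]{pr}, by which all parallel propagated components
of $W$ tend to zero there.

Thus $\sigma\equiv0$ implies that $G$ has constant curvature. Since $M$ is
simply connected, it has a locally isometric developing map into de~Sitter
space. Every point of the target has a neighborhood $\exp_x(V)$, where $V$ is a
small open ball of timelike vectors at a nearby point $x$. Lifting the
geodesics from $x$, which timelike completeness allows, shows that this
neighborhood is evenly covered. De~Sitter space is simply connected, so the
developing map is an isometry.
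\end{proof}

We close this section with two obstructions. The first shows that multilocal
observables are needed in Theorem~\ref{thm:main}. The second shows that some
assumption like $L[G_1]\not\equiv0$ is needed as well. It is a precise form of
the familiar difficulty with symmetric backgrounds~\cite{gmh,kh}.

\begin{prop}\label{prp:nogo}
(a) There are non-isometric vacuum metrics that satisfy the hypotheses of
Theorem~\ref{thm:main} and on which the integrals of all diffeomorphism
invariant local densities agree, whenever they converge absolutely.
(b) If a globally hyperbolic metric has a non-compact isometry group, then
every integrand $B_G$ as in~\eqref{eq:multi} vanishes identically.
\end{prop}
\begin{proof}
(a) On $(0,\infty)\times\R^3/\mathbb{Z}^3$, consider the Kasner metrics
\begin{equation}
	G_a=-\d t^2+a^2t^{-2/3}\d x^2+a^{-2}t^{4/3}\d y^2+t^{4/3}\d z^2 ,
	\qquad a\ge1 .
\end{equation}
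They are locally isometric by maps that preserve $t$ and the orientation, and
they have the same volume form. Any invariant local density is therefore the
same function of $t$ times this volume form, for all $a$. This includes
densities built from Cartan invariants. The scalar
$R_{bcde}R^{bcde}=\frac{64}{27}t^{-4}$ determines $t$, so an isometry must
preserve the torus $t=1$. The shortest closed geodesic of that torus has length
$1/a$. Hence the $G_a$ are pairwise non-isometric. Their timelike geodesics are
future complete and reach the scalar singularity $t=0$ in the past. So they are
tame, and we can take $L=\varphi(R_{bcde}R^{bcde})$ with
$0\ne\varphi\in C_c^\infty((0,\infty))$.

(b) Suppose that $B_G\not\equiv0$, and let $K$ be the projection of its support
to the first factor. Then $K$ is compact, is invariant under isometries, and
has non-empty interior. For small $t$, the set $Y_t(G,K)$ is non-empty and
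invariant. It is compact by Lemma~\ref{lem:cpt}(a). The orbit map of a frame
embeds the isometry group as a closed submanifold of
$P$~\cite[Ch.I]{kobayashi}. So the isometry group is compact.
\end{proof}

For example, no observable of the form~\eqref{eq:multi} distinguishes two
Kruskal spacetimes of different masses.

\section{Linearization and Poisson brackets}\label{sec:pois}

Poisson brackets of generalized local observables, which
include~\eqref{eq:Alf}, are treated in~\cite[Sec.5]{kh}. The key fact there is
that the linearization of such an observable is a smooth, compactly supported,
conserved smearing of the metric perturbation. The
observables~\eqref{eq:A} involve geodesics, so one might expect a smearing that
is singular along curves. The integration over frames prevents this.

\begin{prop}\label{prp:lin}
Let $G\in\cT_L$ and let $A$ be given by~\eqref{eq:A}. Then
$\dot A_G[H]=\int_M\gamma_A\cdot H$, where $\gamma_A$ is a smooth, compactly
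supported, divergence-free symmetric tensor density.
\end{prop}
\begin{proof}
By Proposition~\ref{prp:reg}, we may take $H$ to have compact support. Identify
the frame bundles of the metrics $G+\epsilon H$ by~\eqref{eq:ident}. The
variations of $L$, of $\sR$, of the metric and measure on $P$, and of the
generator of $\Phi_t$ are then linear in a finite jet of $H$ at the base point.

Call a linear functional of $H$ \emph{elementary} if it has the form
\begin{equation}\label{eq:elem}
	\int\d y\int_P a(y,e)\cdot j^rH\big(\pi\psi_y(e)\big)\,\d e .
\end{equation}
Here the parameter $y$ specifies a word and a position along one of its legs,
either of which may be held fixed. The frame $\psi_y(e)$ is the one reached
from $e$ at that position. The coefficient $a$ is smooth, with compact support
in the domain of $\psi$. For fixed $y$, the map $\psi_y$ is a composition of
flows and right translations. So it is a diffeomorphism onto its image,
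depending smoothly on $y$. Changing variables and integrating over $y$
turns~\eqref{eq:elem} into $\int_Pa'(e)\cdot j^rH(\pi e)\,\d e$, with $a'$
smooth and compactly supported. Integrating over the fibers of $P$, and then by
parts, gives a smooth and compactly supported smearing of $H$.

It remains to see that $\dot A_G$ is a finite sum of elementary terms. By the
product rule, each term varies a single factor. A term that varies one of the
measures on $P$ is elementary, with $\psi$ the identity, once the other frames
have been integrated out. By~\eqref{eq:kernel}, a term that varies
$\kappa_f(e,e')\,\d e'$ is the variation of
\begin{equation}
	\int_{\cW_\ell}\int_P f_G(e,w)\,B(e,e\cdot w)\,\d e\,\d w ,
\end{equation}
where $\d e$ and the smooth, compactly supported function $B$ are held fixed.
Apply variation of constants to the linearized flow. The variation of each
frame along the word is then a sum of integrals, over the preceding legs, of
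smooth linear expressions in the jets of $H$. The variation of $\cE$ has the
same form. So does that of $\Delta$, apart from terms evaluated at the ends of
the legs. All the resulting terms are elementary. The variation of $\lambda_t$
is treated in the same way, with a single fixed word.

Finally, gauge invariance gives $\dot A_G[\Lie_vG]=0$ for every compactly
supported vector field $v$. Hence $\gamma_A$ is divergence-free.
\end{proof}

Consequently, if $G$ also solves the vacuum Einstein equations, the Peierls
formula in the form used in~\cite[Sec.5]{kh} applies without change:
\begin{equation}
	\{A,A'\}[G]=\int_{M\times M}\gamma_A(x)\cdot E_G(x,y)\cdot\gamma_{A'}(y) .
\end{equation}
Here $E_G$ is the difference of the retarded and advanced Green functions of
the linearized Einstein operator in de~Donder gauge. In particular, any two of
the observables of Theorem~\ref{thm:vacuum} have a finite, gauge invariant
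Poisson bracket at every solution in $\cP_0$ or $\cP_\Lambda$.

\section{Discussion}\label{sec:discuss}

We can now answer the separation problem of~\cite{kh} for covariant, compactly
supported integrands. Local observables are complete on an open dense set of
metrics (Theorems~\ref{thm:dense} and~\ref{thm:locsep}). They fail to separate
some vacuum solutions on which they are non-trivial, whichever differential
invariants are used (Proposition~\ref{prp:nogo}(a)). Multilocal observables
remove this failure among tame metrics, as soon as one local observable is
non-trivial (Theorem~\ref{thm:main}). They still cannot separate spacetimes
with non-compact isometry groups from each other
(Proposition~\ref{prp:nogo}(b)).

There is no conflict with the incompleteness theorem of~\cite{psc}. Its vacuum
examples are plane waves, on which all our multilocal integrands would have to
vanish. Theorem~\ref{thm:vacuum} shows that the small data part of the
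asymptotically flat class does admit a complete, continuous family of
observables. We have not settled the question of~\cite{psc} for large data.

Our results have further limitations. Theorem~\ref{thm:dense} concerns the
space of all metrics, as do the existence and separation theorems
of~\cite{kh}. Its proof uses the freedom, allowed by the strong topology, to
make high derivatives large at infinity. The set $\cO$ contains no vacuum
solutions, and our results on solutions rest on Theorem~\ref{thm:main} instead.
That theorem requires tameness, so it does not cover developments with a
regular Cauchy horizon. Applying it to black hole spacetimes would require
control of the curvature in their interiors.

Each observable of Theorem~\ref{thm:vacuum} vanishes on a small enough
neighborhood of the symmetric background, because $\varphi_p$ vanishes near
zero. Weaker gravitational fields are detected by members of the family with
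larger $p$. These observables are thus adapted to the non-linear phase space,
and have no useful expansion about Minkowski or de~Sitter space. It would be
interesting to know whether completeness survives when compact support is
relaxed to a decay condition that permits such an expansion. It also remains to
describe the Poisson algebra that these observables generate, and to study
their quantization.

\end{document}
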